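\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Orbifold cohomology and Hilbert schemes]
{Orbifold cohomology and Hilbert schemes, one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a projective surface with numerically trivial canonical class.
We give a short proof of the theorem of Fantechi--G\"ottsche and
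Lehn--Sorger identifying the sign-modified orbifold cohomology ring of
$[S^n/\Sg_n]$ with the cohomology ring of the Hilbert scheme $S^{[n]}$.
The proof compares one recursion in $n$ on the two sides. It uses no
previous knowledge of the cup product on $S^{[n]}$ and no Heisenberg or
Virasoro relations.
\end{abstract}
\maketitle

\section*{Introduction}

The $n$-th symmetric product of a smooth projective surface $S$ has two
natural smooth models, the orbifold $[S^n/\Sg_n]$ and the Hilbert scheme
$S^{[n]}$. The first carries the orbifold cohomology ring of Chen and Ruan
\cite{CR}. Fantechi and G\"ottsche realized this ring as the invariant part
of a noncommutative ring $H^*(S^n,\Sg_n)$. They proved that, if $K_S=0$ and
certain signs are inserted in the product, Nakajima's operators define an
isomorphism from it to the ring $H^*(S^{[n]})$ which preserves the duality
pairings \cite[Theorem 3.10]{FG}. Related results were obtained
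independently by Uribe \cite{U}.

The proof in \cite{FG} goes through the determination of the ring
$H^*(S^{[n]})$ by Lehn and Sorger \cite{LS}. That in turn depends on the
Heisenberg relations of Nakajima and Grojnowski \cite{Na}, \cite{Gr} with
their exact constants \cite{ES}, on Lehn's expression for the boundary
operator by means of Virasoro operators \cite{L}, and on the generators of
Li, Qin and Wang \cite{LQW}. A second proof, by Qin and Wang \cite{QW},
starts from the same results and builds their analogues for the orbifold.
Li and Qin \cite{LQ} and Nesterov \cite{Ns} have since proved
quantum-corrected versions for surfaces with $K_S\ne0$, by Gromov--Witten
theory.

In this paper we prove the theorem, with the explicit formula for the
isomorphism, without any of these results. Consider on $S^{[n]}\times S$ the
generating series $Q_n(z)$ of the Chern classes of the structure sheaf of
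the universal subscheme. When a point is added, it changes by the rule
$$Q_{n+1}(z)=Q_n(z)\Big(1+\frac{\Delta}{(z-X)^2}\Big)^{-1},$$
where $\Delta$ is the diagonal of $S$ and $X$ is the exceptional divisor on
the nested Hilbert scheme. Moreover $Q_n(z)$ is the pushforward of
$(z-X)^{-1}$. We observe that both statements hold for the orbifold, with
$X$ a Jucys--Murphy element. The intersection numbers on the two sides then
agree by induction on $n$, and duality turns this into a ring isomorphism.
About $S^{[n]}$ we need only its Betti numbers and standard facts on
punctual and nested Hilbert schemes, which are listed in section 2.

In section 1 we recall the orbifold product and prove that it is
associative. This section is included for completeness and is not new: the
proof is that of Hepworth \cite{H}, which is close to the earlier one of
Jarvis, Kaufmann and Kimura \cite{JKK}. In section 2 we state the theorem
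and study the addition of a point on the Hilbert scheme. In section 3 we do
the same for the orbifold, and in section 4 we compare the two.

Several ingredients have antecedents. The induction on the Hilbert scheme is
that of Ellingsrud, G\"ottsche and Lehn \cite{EGL}; see \cite{Ng},
\cite{MMSV} for later uses of the same correspondence. Lemma \ref{addH} is
a special case of a formula in \cite{L}, which we check directly in
coordinates. For the group algebra of $\Sg_n$, Lemma \ref{recO} goes back to
Kerov \cite{K} and Biane \cite{Bi}, and formulas of this kind appear as
bubble slides in Heisenberg categories \cite{KLM}, \cite{BSW}. Qin and Wang
\cite{QW} introduced the power sums of Jucys--Murphy elements as generators
of the orbifold ring; we show that they generate by a leading term argument
in the manner of Farahat and Higman \cite{FH}. Our contribution is to match
the two recursions and to deduce the theorem from this.

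\section{The orbifold product}

\subsection*{Notation and conventions}
Cohomology has rational coefficients, dimensions are complex, and tensor
products of graded rings follow the Koszul sign rule. For
$\alpha\in H^*(S)$ we write $\alpha^{(i)}$ for its pullback from the $i$-th
factor of a power of $S$. The class of the diagonal in the factors $i,j$ is
$\Delta_{ij}$. An expression $(z-u)^{-1}$ stands for the formal series
$\sum_{k\ge0}u^kz^{-k-1}$. Superscripts such as $Y^{g,h}$ or $V^{g,h}$
denote common fixed loci. If $g$ acts with finite order on a vector space
$V$, with eigenvalues $e^{2\pi i\theta_j}$, $0\le\theta_j<1$, its age is
$a_V(g):=\sum\theta_j$.

\subsection*{The product and its associativity}
Let a finite group $G$ act on a complex manifold $Y$. For $g,h\in G$ put
$H=\langle g,h\rangle$, and let $C\to\PP^1$ be the connected Galois
$H$-cover with monodromies $g,h,(gh)^{-1}$ at $0,1,\infty$. Thus each of
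these three elements, say of order $m$, fixes a point of $C$ over the
corresponding point of $\PP^1$ and acts on a local coordinate there by
$u\mapsto e^{2\pi i/m}u$.

\begin{defn}[\cite{FG}]
Let $H^*(Y,G):=\bigoplus_{g\in G}H^*(Y^g)$. A class $\alpha$ in the summand
$g$ is written $\alpha_g$ and has degree $\deg\alpha+2a_{T_Y}(g)$. The group
acts by $h(\alpha_g)=(h_*\alpha)_{hgh^{-1}}$. The product is
$$\alpha_g\cdot\beta_h:=\Big(i_*\big(\alpha|_{Y^H}\,\beta|_{Y^H}\,
c_{top}(F(g,h))\big)\Big)_{gh},$$
where $F(g,h):=(T_Y|_{Y^H}\otimes H^1(C,\OO_C))^H$ and $i$ is the inclusion
of $Y^H$ in $Y^{gh}$.
\end{defn}

\begin{lem}\label{rank}
For a representation $V$ of $H$, the dimension of
$(V\otimes H^1(C,\OO_C))^H$ is
$$r_V(g,h):=a_V(g)+a_V(h)-a_V(gh)-\dim V^{gh}+\dim V^{g,h}.$$
\end{lem}
\begin{proof}
Let $\mathcal V$ be the vector bundle on $\PP^1$ whose local sections are
the equivariant maps from $C$ to $V$. Then
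$H^i(\mathcal V)=(V\otimes H^i(C,\OO_C))^H$. At a branch point a local frame
is given by the $u^{m\theta_j}v_j$, with $v_j$ an eigenbasis for the
monodromy. Hence $\deg\mathcal V=-a_V(g)-a_V(h)-a_V((gh)^{-1})$. Apply
Riemann--Roch, using $H^0(\mathcal V)=V^{g,h}$ and
$a_V((gh)^{-1})=\dim V-\dim V^{gh}-a_V(gh)$.
\end{proof}

\begin{thm}\label{assoc}
The product on $H^*(Y,G)$ is graded, $G$-equivariant and associative.
\end{thm}
\begin{proof}
The construction is compatible with conjugation, and Lemma \ref{rank} shows
that degrees add. Let $K=\langle g,h,k\rangle$ and $W=Y^K$. Recall the
excess intersection formula \cite[Proposition 3.3]{Q}: if $M_1,M_2\subset M$
meet cleanly in $W$, then pushing a class from $M_1$ to $M$ and restricting
it to $M_2$ amounts to restricting it to $W$, multiplying by
$c_{top}(T_M/(T_{M_1}+T_{M_2}))$ and pushing to $M_2$. Therefore
$(\alpha_g\cdot\beta_h)\cdot\gamma_k$ is the pushforward from $W$ to
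$Y^{ghk}$ of $\alpha\beta\gamma$ times the top Chern class of
$$F(g,h)\oplus F(gh,k)\oplus T_{Y^{gh}}/(T_{Y^{g,h}}+T_{Y^{gh,k}}).$$
Write $T_Y|_W=\bigoplus_VT_V\otimes V$, with $V$ running over the irreducible
representations of $K$. The displayed bundle is a direct sum of copies of
the bundles $T_V$, and the number of copies of $T_V$ is
\begin{multline*}
r_V(g,h)+r_V(gh,k)+\dim V^{gh}-\dim V^{g,h}-\dim V^{gh,k}+\dim V^K\\
=a_V(g)+a_V(h)+a_V(k)-a_V(ghk)-\dim V^{ghk}+\dim V^K.
\end{multline*}
The other bracketing leads to the same number.
\end{proof}

\subsection*{The symmetric product}
Take $Y=S^n$ and $G=\Sg_n$, with $S$ a complex manifold. Then $Y^{g,h}$ has
one factor $S$ for each orbit $o$ of $\langle g,h\rangle$ on
$\{1,\dots,n\}$, and $T_Y$ restricts to
$\bigoplus_o\pr_o^*T_S\otimes\C^o$. An $m$-cycle has age $(m-1)/2$ on
$\C^m$, so Lemma \ref{rank} gives
\begin{equation}\label{obstr}
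F(g,h)=\bigoplus_o\pr_o^*T_S^{\oplus\nu(o)},\qquad
2\nu(o)=|o|+2-|o/g|-|o/h|-|o/gh|,
\end{equation}
where $|o/g|$ is the number of cycles of $g$ in $o$. With (\ref{obstr})
inserted, the product becomes the one by which the algebra
$H^*(S)\{\Sg_n\}$ is defined in \cite{LS}; this is
\cite[Theorem 3.8]{FG}.

From now on $S$ is a smooth connected complex projective surface with
$c_1(S)=0$ in $H^2(S,\Q)$.

\begin{defn}[\cite{FG}]
Let $l(g)$ be $n$ minus the number of cycles of $g$, and let
$\epsilon(g,h)$ be the integer $(l(g)+l(h)-l(gh))/2$. We denote by $B_n$
the space $H^*(S^n,\Sg_n)$ with the product
$$\alpha_g\beta_h:=(-1)^{\epsilon(g,h)}\alpha_g\cdot\beta_h.$$
Its invariant subring is $A_n=H^*_{so}([S^n/\Sg_n])$. For $b\in B_n$, let
$\int b$ be $1/n!$ times the integral over $S^n$ of the component of $b$ at
the identity. The duality pairing on $A_n$ is $(b,b')\mapsto\int bb'$.
\end{defn}

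The ring $B_n$ is associative, because
$\epsilon(g,h)+\epsilon(gh,k)=\epsilon(g,hk)+\epsilon(h,k)$. By
(\ref{obstr}) we have $F(g,g^{-1})=0$, so the summands $g$ and $g^{-1}$ are
paired by a nonzero multiple of the Poincar\'e pairing of $Y^g$. Thus the
pairing is nondegenerate on $B_n$ and, being invariant, on $A_n$.

Let $\tau_{ij}\in B_n$ be the class $1$ in the summand of the transposition
$(ij)$. We identify $H^*(S^n)$ with the summand of the identity.

\begin{lem}\label{rules}
\begin{enumerate}
\item $H^*(S^n)$ acts on each summand $H^*(Y^g)$, on either side, by
restriction and cup product. In particular $\Delta_{ij}$ is central.
\item $\tau_{ij}^2=-\Delta_{ij}$, and $\tau_{ij}\,b=s(b)\,\tau_{ij}$ for
$b\in B_n$ and $s=(ij)$.
\item If $i$ and $j$ lie in different cycles of $g$, and $s=(ij)$, then
$\alpha_g\tau_{ij}=(\alpha|_{Y^{gs}})_{gs}$.
\end{enumerate}
\end{lem}
\begin{proof}
Multiplication by a transposition either joins two cycles or cuts one in
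two. So by (\ref{obstr}), $F(g,h)=0$ whenever $g$ or $h$ is a transposition
or the identity. This gives (1) and, as $\epsilon(s,s)=1$, the formula for
$\tau_{ij}^2$. For the rest of (2), note that $s$ acts trivially on
$Y^{s,g}=Y^{sgs,s}$ and that $\epsilon(s,g)=\epsilon(sgs,s)$. In (3) we have
$Y^{g,s}=Y^{gs}$ and $\epsilon(g,s)=0$.
\end{proof}

\section{The Hilbert scheme}

\subsection*{The facts we use}
The scheme $S^{[n]}$ is smooth, connected and projective of dimension $2n$
\cite{Fo}. Let $\Xi_n\subset S^{[n]}\times S$ be the universal subscheme.
We quote three further results, all valid for any smooth projective surface.

\smallskip
(H1) \cite{Br} The subschemes of length $m$ supported at a given point form
an irreducible variety of dimension $m-1$. The general one is curvilinear,
that is, has ideal $(u^m,v)$ in suitable local coordinates.

\smallskip
(H2) \cite{G} We have
$\dim H^*(S^{[n]})=\sum_\lambda\dim H^*(S^r)^{\Aut\lambda}$. The sum is over
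the partitions $\lambda=(\lambda_1,\dots,\lambda_r)$ of $n$, and
$\Aut\lambda$ permutes the factors belonging to equal parts.

\smallskip
(H3) \cite{Ch}, \cite{ES}, \cite[\S1]{EGL} The scheme $N$ of pairs
$\xi\subset\xi'$ of lengths $n$ and $n+1$ is smooth and irreducible. Let $t$
be the point where $\xi$ and $\xi'$ differ, and put
$$\sigma(\xi,\xi')=(\xi,t)\in S^{[n]}\times S,\qquad
\psi(\xi,\xi')=\xi'\in S^{[n+1]}.$$
Then $\sigma$ is the blow-up along $\Xi_n$; let $E=\sigma^{-1}(\Xi_n)$ be
the exceptional divisor. On $N\times S$ there is an exact sequence
\begin{equation}\label{seq}
0\to\OO(-E)\otimes\OO_\Delta\to\OO_{\Xi_{n+1}}\to\OO_{\Xi_n}\to0,
\end{equation}
where the three flat families $\Delta$, $\Xi_{n+1}$, $\Xi_n$ are pulled back
via $t$, $\xi'$, $\xi$. The Segre classes of a two-term resolution of the
ideal of $\Xi_n$ give $\sigma_*(E^k)=c_k(\OO_{\Xi_n})$ for $k\ge0$
\cite[Lemma 1.1]{EGL}.

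\subsection*{The statement}
Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a sequence of positive integers
with sum $n$, and let $\alpha\in H^*(S^r)$. Choose $g\in\Sg_n$ with numbered
cycles of lengths $\lambda_1,\dots,\lambda_r$, so that $Y^g=S^r$, and put
$$q_\lambda(\alpha):=\sum_{h\in\Sg_n}h(\alpha_g)\in A_n.$$
This does not depend on the choice.

Let $Z_\lambda\subset S^r\times S^{[n]}$ be the set of $(s,\xi)$ such that
$\xi$ has cycle $\sum\lambda_is_i$. By (H1), the part of $Z_\lambda$ where
$s$ has exactly $k$ distinct entries has dimension $n+k$, and it is
irreducible for $k=r$. So $Z_\lambda$ has a single component of maximal
dimension $n+r$; call its class $[Z_\lambda]$. Let
$p_\lambda(\alpha)\in H^*(S^{[n]})$ be the image of $\alpha$ under the
correspondence $[Z_\lambda]$.

These are Nakajima's classes:
$$p_\lambda(\alpha_1\otimes\dots\otimes\alpha_r)
=p_{\lambda_1}(\alpha_1)\cdots p_{\lambda_r}(\alpha_r)\mathbf 1.$$
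Indeed, the creation operator $p_k$ of \cite{Na} is given by the
correspondence that enlarges a subscheme by length $k$ at one point. The
composite on the right is thus given by a cycle of dimension $n+r$ supported
on $Z_\lambda$, and where the $s_i$ are distinct this cycle has multiplicity
one.

Both $p_\lambda(\alpha)$ and $q_\lambda(\alpha)$ have degree
$\deg\alpha+2(n-r)$. Both are unchanged when the parts of $\lambda$ and the
factors of $S^r$ are permuted simultaneously. As $\lambda$ runs over the
partitions of $n$, the maps $q_\lambda$ identify
$\bigoplus_\lambda H^*(S^r)^{\Aut\lambda}$ with $A_n$. Hence there is a
well defined graded linear map
$$\Psi:A_n\to H^*(S^{[n]}),\qquad q_\lambda(\alpha)\mapsto p_\lambda(\alpha),$$
and by (H2) its source and target have the same dimension. Taking
$\lambda=(1,\dots,1)$ shows that $\Psi(1)=1$.

\begin{thm}\label{main}
The map $\Psi:H^*_{so}([S^n/\Sg_n])\to H^*(S^{[n]})$ is an isomorphism of
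graded rings and preserves the duality pairings.
\end{thm}

The proof is completed in section 4. It needs the two lemmas below, their
orbifold counterparts (Lemmas \ref{recO} and \ref{addO}), and a set of
generators of $A_n$ (Lemma \ref{gen}).

\subsection*{Adding a point}
Define a series with coefficients in $H^*(S^{[n]}\times S)$ by
$$Q_n(z):=\sigma_*\big((z-E)^{-1}\big)=\sum_{k\ge0}c_k(\OO_{\Xi_n})z^{-k-1}.$$
The next lemma is the only place where $c_1(S)=0$ is used.

\begin{lem}\label{recH}
On $N\times S$ we have
$Q_{n+1}(z)=Q_n(z)\big(1+\Delta(z-E)^{-2}\big)^{-1}$.
\end{lem}
\begin{proof}
On $S\times S$ we have $\Delta^2=c_2(S)^{(1)}\Delta$ and $\Delta^3=0$, and
Grothendieck--Riemann--Roch gives $\ch(\OO_\Delta)=\Delta-\Delta^2/12$.
Hence
$$\log\sum_kc_k(\OO_\Delta)z^{-k}
=\sum_{k\ge1}(-1)^{k-1}(k-1)!\,\frac{\ch_k(\OO_\Delta)}{z^k}
=-\frac{\Delta}{z^2}+\frac{\Delta^2}{2z^4},$$
which is $-\log(1+\Delta z^{-2})$. For a sheaf of rank zero, tensoring with
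$\OO(-E)$ replaces $z$ by $z-E$ in the series $\sum c_kz^{-k}$. Now apply
the Whitney formula to (\ref{seq}).
\end{proof}

Write $\lambda^{+i}$ for $\lambda$ with its $i$-th entry increased by one.

\begin{lem}\label{addH}
Let $\alpha\in H^*(S^r)$, $\beta\in H^*(S)$ and
$b=p_\lambda(\alpha)\otimes\beta$. Then
$$\psi_*(\sigma^*b)=p_{(\lambda,1)}(\alpha\otimes\beta),\qquad
\psi_*(\sigma^*b\cdot E)=\sum_{i=1}^r\lambda_i\,
p_{\lambda^{+i}}(\alpha\beta^{(i)}).$$
\end{lem}
\begin{proof}
Let $\zeta$ be the refined pullback of $[Z_\lambda]$ to $S^r\times N$. It is
a cycle class of dimension $n+r+2$ on the inverse image of $Z_\lambda$. Put
$\kappa(s,\xi,\xi')=(s,t,\xi')$. The left hand sides are the images of
$\alpha\otimes\beta$ under the correspondences $\kappa_*\zeta$ and
$\kappa_*(E\cdot\zeta)$, both supported on $Z_{(\lambda,1)}$.

By dimension, $\kappa_*\zeta$ is a multiple of $[Z_{(\lambda,1)}]$. The
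multiple is one, since $\sigma$ is an isomorphism where $t\notin\xi$.

The class $\kappa_*(E\cdot\zeta)$ has dimension $n+1+r$. It is supported on
the union of the loci $t=s_i$ in $Z_{(\lambda,1)}$, and the $i$-th of these
is a copy of $Z_{\lambda^{+i}}$. So it equals
$\sum m_i[Z_{\lambda^{+i}}]$, and we must show that $m_i=\lambda_i$. At a
general point of the $i$-th cycle the $s_j$ are distinct and $\xi'$ is
curvilinear, so exactly one point of $S^r\times N$ lies above it. Near this
point everything splits analytically as a product over the $s_j$, and we may
assume $\lambda=(n)$.

Choose coordinates in which $\xi'$ has ideal $(u^{n+1},v)$. The nearby
points of $N$ are the pairs of ideals
$$\big(f(u),\,v-w(u)\big)\supset\big((u-a)f(u),\,v-w(u)\big),$$
with $f$ monic of degree $n$ and $\deg w\le n$, and $(a,f,w)$ are local
coordinates on $N$. Here $t=(a,w(a))$, so $E$ has equation $f(a)=0$. The map
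to $S^{[n]}$ is the submersion $(a,f,w)\mapsto(f,\,w\bmod f)$. Hence $\zeta$
is the submanifold $f=(u-c)^n$, $s=(c,w(c))$, with coordinates $(a,c,w)$.
On it $E$ cuts out $(a-c)^n=0$, and $\kappa$ maps $\{a=c\}$ isomorphically
onto an open set of $Z_{(n+1)}$. The multiplicity is therefore $n$.
\end{proof}

\section{The orbifold counterpart}

\subsection*{Adding a point}
By (\ref{obstr}), the summands of $B_{n+1}$ whose permutations fix $n+1$
form a subring isomorphic to $B_n\otimes H^*(S)$. We regard $B_n$ as its
subring $B_n\otimes1$.

\begin{nota}
Let $\pi:B_{n+1}\to B_n\otimes H^*(S)$ be the projection onto these
summands. It is $\Sg_n$-equivariant, and linear over $B_n\otimes H^*(S)$ on
both sides. Put
$$\Ind(u):=\frac1{n!}\sum_{h\in\Sg_{n+1}}h(u)\quad(u\in B_{n+1}),\qquad
x_j:=\sum_{i<j}\tau_{ij}.$$
The roles of $\sigma_*$, $\psi_*$ and $E$ will be played by $\pi$, $\Ind$
and the Jucys--Murphy element $x_{n+1}$. Accordingly we define
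$$Q^o_n(z):=\pi\big((z-x_{n+1})^{-1}\big).$$
\end{nota}

As $x_{n+1}$ is $\Sg_n$-invariant, the coefficients of $Q_n^o$ lie in
$A_n\otimes H^*(S)$. By Lemma \ref{rules}(2), $x_j$ commutes with every
$\Sg_j$-invariant element. In particular the $x_j$ commute with each other.

\begin{lem}\label{recO}
We have
\begin{equation}\label{prod}
Q_n^o(z)=z^{-1}\prod_{j=1}^n\big(1+\Delta_{j,n+1}(z-x_j)^{-2}\big)^{-1}.
\end{equation}
Hence
$Q^o_{n+1}(z)=Q^o_n(z)\big(1+\Delta(z-x_{n+1})^{-2}\big)^{-1}$ over
$B_{n+1}\otimes H^*(S)$, where $\Delta$ is the diagonal of the last two
factors $S$.
\end{lem}
\begin{proof}
Put $y_j=\sum_{i\le j}\tau_{i,n+1}$ and $R_j=(z-y_j)^{-1}$. Then
$\pi(R_0)=z^{-1}$ and $\pi(R_n)=Q_n^o(z)$. Fix $1\le j\le n$, and write
$\tau=\tau_{j,n+1}$ and $U=(z-x_j)^{-1}$.

The transposition $(j,n+1)$ exchanges $x_j$ and $y_{j-1}$, so
$R_{j-1}\tau=\tau U$ and $\tau R_{j-1}=U\tau$. Also $U$ commutes with $R_j$,
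because $y_j$ is $\Sg_j$-invariant. From $y_j=y_{j-1}+\tau$ we get
$$R_j=R_{j-1}+R_{j-1}\tau R_j=R_{j-1}+\tau R_jU.$$
Substituting this equation into itself gives
$$R_j=R_{j-1}+U\tau U-\Delta_{j,n+1}R_jU^2.$$
Now $\pi(U\tau U)=U\pi(\tau)U=0$, and so
$\pi(R_j)(1+\Delta_{j,n+1}U^2)=\pi(R_{j-1})$.
\end{proof}

\begin{lem}\label{addO}
Let $\alpha\in H^*(S^r)$, $\beta\in H^*(S)$ and
$b=q_\lambda(\alpha)\otimes\beta$. Then
$$\Ind(b)=q_{(\lambda,1)}(\alpha\otimes\beta),\qquad
\Ind(b\,x_{n+1})=\sum_{i=1}^r\lambda_i\,q_{\lambda^{+i}}(\alpha\beta^{(i)}).$$
The elements of these two kinds span $A_{n+1}$.
\end{lem}
\begin{proof}
For $\delta\in\{0,1\}$ we have
$\Ind(b\,x_{n+1}^\delta)=\sum_{h\in\Sg_{n+1}}
h\big((\alpha\otimes\beta)_g\,x_{n+1}^\delta\big)$, since $x_{n+1}$ is
$\Sg_n$-invariant. For $\delta=0$ this is the first formula. If $j$ is one
of the $\lambda_i$ elements of the $i$-th cycle of $g$, then by Lemma
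\ref{rules}(3) multiplication by $\tau_{j,n+1}$ inserts $n+1$ into that
cycle and restricts $\alpha\otimes\beta$ to $\alpha\beta^{(i)}$. This gives
the second formula.

We show that every $q_\mu(\alpha)\in A_{n+1}$ is in the span, by induction
on the smallest part $k$ of $\mu$. For $k=1$ use the first formula.
Otherwise write $\mu=\lambda^{+i}$ with $\lambda_i=k-1$. The second formula
with $\beta=1$ yields $(k-1)q_\mu(\alpha)$ plus terms having a part $k-1$.
\end{proof}

\subsection*{Generators}

\begin{lem}\label{gen}
The ring $A_n$ is generated by the coefficients of the series
$\int_SQ_n^o(z)(1\otimes\alpha)$, for $\alpha\in H^*(S)$.
\end{lem}
\begin{proof}
Let $T\subset A_n$ be the subalgebra they generate. The coefficients of
$Q_n^o(z)$ lie in $T\otimes H^*(S)$. By (\ref{prod}), so do those of
$$-\log\big(zQ_n^o(z)\big)=\sum_{j=1}^n\Big(\frac{\Delta_{j,n+1}}{(z-x_j)^2}
-\frac{\Delta_{j,n+1}^2}{2(z-x_j)^4}\Big).$$
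Multiply by $1\otimes\alpha$ and integrate over the last factor. The
coefficient of $z^{-k-2}$ is $(k+1)P_k(\alpha)$ plus, for $k\ge2$, a
multiple of $P_{k-2}(c_2(S)\alpha)$, where
$$P_k(\alpha):=\sum_{j=1}^n\alpha^{(j)}x_j^k
=\sum_{j=1}^n\ \sum_{i_1,\dots,i_k<j}\alpha^{(j)}\tau_{i_1j}\cdots\tau_{i_kj}.$$
By induction on $k$, all $P_k(\alpha)$ lie in $T$.

For $0\le m\le n$, let $B_{\le m}$ be the linear span of the
$\Sg_n$-translates of the subring $B_m\subset B_n$. We prove by induction on
$m$ that $A_n\cap B_{\le m}\subset T$. The case $m=0$ is trivial and the
case $m=n$ is the lemma. The space $A_n\cap B_{\le m}$ is spanned by the
elements
$$b=\sum_{h\in\Sg_n}h\big((\alpha_1\otimes\dots\otimes\alpha_r)_g\big),$$
where $g\in\Sg_m$ has cycle lengths $\lambda_1,\dots,\lambda_r$, with sum
$m$. Expand the product
$$P_{\lambda_1-1}(\alpha_1)\cdots P_{\lambda_r-1}(\alpha_r)\in T.$$
Each term involves $m$ indices, and it lies in $B_{\le m-1}$ if two of them
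coincide. If they are distinct, then by Lemma \ref{rules} the term is
$\alpha_1\otimes\dots\otimes\alpha_r$ placed on an ordered $r$-tuple of
disjoint cycles of lengths $\lambda_1,\dots,\lambda_r$. Each such tuple
occurs once, because a $(k+1)$-cycle with largest element $j$ is uniquely of
the form $(i_1j)\cdots(i_kj)$. So these terms add up to a positive multiple
of $b$. The sum of the other terms is then invariant, and lies in $T$ by
induction. Hence $b\in T$.
\end{proof}

\section{Comparison of the two rings}

\begin{nota}
Let $m\ge0$, and let $f$ be a polynomial with coefficients in $H^*(S^m)$ in
commuting variables $c_{k,i}$, where $k\ge0$ and $1\le i\le m$. Put
$c_i(z)=\sum_kc_{k,i}z^{-k-1}$. Substitute for $c_i(z)$ the series $Q_n(z)$,
placed on $S^{[n]}$ and the $i$-th factor of $S^m$, and integrate over
$S^m$. We call the result $f_n\in H^*(S^{[n]})$. Using $Q^o_n(z)$ instead,
we obtain $f^o_n\in A_n$.
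\end{nota}

If $f\boxtimes f'$ denotes the product of two such polynomials on disjoint
sets of factors, then
\begin{equation}\label{mult}
(f\boxtimes f')_n=f_nf'_n,\qquad(f\boxtimes f')^o_n=f^o_n\,f'^{\,o}_n.
\end{equation}
So by Lemma \ref{gen} the classes $f_n^o$ span $A_n$.

\begin{prop}\label{compare}
For all $f$ and all $b\in A_n$ we have
$\int_{S^{[n]}}\Psi(b)f_n=\int b\,f_n^o$.
\end{prop}
\begin{proof}
For $n=0$ this holds because $Q_0=Q_0^o=z^{-1}$. We pass from $n$ to $n+1$.
By Lemma \ref{addO} we may assume that
$b=\Ind((b'\otimes\beta)x_{n+1}^\delta)$, with $b'\in A_n$,
$\beta\in H^*(S)$ and $\delta\in\{0,1\}$. Comparing Lemmas \ref{addH} and
\ref{addO}, we find
$\Psi(b)=\psi_*(\sigma^*(\Psi(b')\otimes\beta)E^\delta)$. The projection
formula and the invariance of $f^o_{n+1}$ give, respectively,
\begin{align*}
\int_{S^{[n+1]}}\Psi(b)f_{n+1}
&=\int_{S^{[n]}}\int_S(\Psi(b')\otimes\beta)\;\sigma_*(E^\delta\,\psi^*f_{n+1}),\\
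\int b\,f^o_{n+1}
&=\int\int_S(b'\otimes\beta)\;\pi(x_{n+1}^\delta\,f^o_{n+1}).
\end{align*}

Give the new factor $S$ the index $0$, and form a polynomial $\tilde f$ on
the factors $0,\dots,m$ as follows. In $\beta^{(0)}X^\delta f$, with $X$ a
new variable, make the substitutions
$$c_i(z)\mapsto c_i(z)\big(1+\Delta_{0i}(z-X)^{-2}\big)^{-1}
\qquad(1\le i\le m).$$
Then expand in powers of $X$ and replace each $X^k$ by $c_{k,0}$.

For $X=E$, the first step computes $\psi^*$ by Lemma \ref{recH}, and the
second computes $\sigma_*$ by the definition of $Q_n$. So the first integral
is $\int_{S^{[n]}}\Psi(b')\tilde f_n$. For $X=x_{n+1}$, Lemma \ref{recO} and
the definition of $Q_n^o$ show in the same way that the second integral is
$\int b'\tilde f^o_n$. The two agree by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi:H^*(S^{[n]})\to A_n$ be the adjoint of $\Psi$, defined by
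$\int b\,\Phi(u)=\int_{S^{[n]}}\Psi(b)u$. Proposition \ref{compare} says
that $\Phi(f_n)=f_n^o$ for all $f$. The $f_n^o$ span $A_n$, so $\Phi$ is
surjective, and therefore bijective by (H2). It follows that the $f_n$ span
$H^*(S^{[n]})$, and then (\ref{mult}) shows that $\Phi$ is a ring
isomorphism.

Since $\Psi(1)=1$, we have $\int\Phi(u)=\int_{S^{[n]}}u$. Thus $\Phi$
preserves the pairings, and its adjoint $\Psi$ is its inverse.
\end{proof}

\begin{rem}
For surfaces with numerically trivial canonical class, the argument reproves
several of the inputs of the earlier proofs. The bijectivity of $\Psi$ is
the basis theorem of \cite{Na}, \cite{Gr}. That the $f_n$ span
$H^*(S^{[n]})$ is the generation by tautological classes proved in
\cite{LQW}. Theorem \ref{main} together with (\ref{obstr}) is the
description of the cup product given in \cite{LS}.
\end{rem}

\end{document}
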